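\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\M}{\mathrm{M}_2}
\newcommand{\SLT}{\widetilde{\mathrm{SL}}_2}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Char}{Char}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{THETA LIFTS OF AUTOMORPHIC CHARACTERS\\ AND WEAK APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
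\maketitle

\begin{abstract}
Snitz proved that a nontrivial automorphic character of an anisotropic
$\SO(3)$ lifts either to zero or to a representation of $\SLT(\A)$ coming
from $\GO(1)$, and that an orbital integral $\varphi\mapsto\varphi_0$ matches
the individual forms. We give a short elementary proof of both statements over
any number field. The two forms agree on the adelic Borel subgroup, so by weak
approximation they agree everywhere. The remaining task is to check that
$\varphi_0$ is a Schwartz function, which we do in matrix coordinates.

\medskip\noindent
\emph{Key words:} theta lift, automorphic character, weak approximation
\end{abstract}

\tableofcontents

\section{Introduction}

For an anisotropic quadratic space, the Siegel--Weil formula says that the
constant function on the orthogonal group lifts to an Eisenstein series. It is
natural to ask what becomes of the other automorphic characters.

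For the pair $\SLT,\GO(3)$, Waldspurger \cite{W1,W2} treated the infinite
dimensional representations and Snitz \cite{Sn} treated the nontrivial
characters, whose lifts are theta series in one variable. The classical
counterpart of Snitz's theorem is the work of Kneser \cite{Kn} and
Schulze-Pillot \cite{SP} on spinor genera.

We give a short proof of this theorem. It consists of an unfolding, an
elementary calculation of an orbital integral, and weak approximation.

\subsection{Description of the result}

Let $B$ be a division quaternion algebra over a number field $F$, with reduced
norm $\nu$. Put $\Inv(B_v)=1$ if $B_v$ is split and $\Inv(B_v)=-1$ if it is
not. The set $S$ of nonsplit places is nonempty and has even cardinality. Let
$V$ be the space of trace zero elements of $B$, with the quadratic form $\nu$.
The group $H=B^\times$ acts on $V$ by $h\cdot x=hxh^{-1}$, and its quotient by
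its center $Z$ is $\SO(V)$.

Fix a nontrivial quadratic character of $\A^\times/F^\times$ and write it as a
Hilbert symbol,
\[
\chi(a)=(a,-\kappa)_\A,\qquad \kappa\in F^\times .
\]
Let $U$ be the line $F$ with the form $\kappa r^2$. Let $\mu$ be the character
of $\GO(U)(\A)=\prod_v\{\pm1\}$ which is nontrivial exactly at the places in
$S$.

A nontrivial character $\psi$ of $\A/F$ determines Weil representations
$\omega$ and $\omega_0$ of $\SLT(\A)$ on the spaces $\Sc(V(\A))$ and
$\Sc(U(\A))$ spanned by the factorizable Schwartz functions. The two lifts are
\begin{align*}
I_V(\chi,\varphi)(g)&=\int_{H(F)Z(\A)\backslash H(\A)}\
 \sum_{x\in V(F)}\omega(g)\varphi(h^{-1}\cdot x)\,\chi(\nu(h))\,dh,\\
I_U(\mu,\phi)(g)&=\int_{\GO(U)(F)\backslash \GO(U)(\A)}\
 \sum_{t\in F}\omega_0(g)\phi(\delta t)\,\mu(\delta)\,d\delta .
\end{align*}
As in \cite{Sn}, representations are modules for the global Hecke algebra, and
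a Schwartz function is \emph{restricted} if at the infinite places it is a
polynomial times the Gaussian. Let $\Theta_V(\chi)$ and $\Theta_U(\mu)$ be the
spaces of lifts of restricted functions. Remark~\ref{smooth} covers the spaces
of lifts of all Schwartz functions.

\begin{main}
Suppose that
\begin{equation}\label{cond}
\chi_v\neq1\quad\text{for all } v\in S.
\end{equation}
Then $\Theta_V(\chi)=\Theta_U(\mu)$, and this representation is irreducible and
cuspidal. If \eqref{cond} fails, then $\Theta_V(\chi)=0$.
\end{main}

\begin{rem}
Snitz states the theorem for totally real $F$. Condition \eqref{cond} is absent
from his statement, but he proves the vanishing in the body of his paper and
assumes \eqref{cond} from then on. It cannot be dropped, since
$\Theta_U(\mu)$ is never zero.
\end{rem}

When \eqref{cond} holds, we fix $x_0\in V(F)$ of norm $\kappa$ and denote its
stabilizer in $H$ by $T$. Write $\Sc(U(\A))_\mu$ for the space of functions
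which are odd at the places in $S$ and even at the others. The Main Theorem
will follow from Snitz's identity between individual forms.

\begin{thm}\label{matching}
Assume \eqref{cond}. For each $\varphi\in\Sc(V(\A))$ there is exactly one
$\varphi_0\in\Sc(U(\A))_\mu$ with
\[
I_V(\chi,\varphi)=I_U(\mu,\varphi_0).
\]
If $\varphi=\otimes_v\varphi_v$, then $\varphi_0=\otimes_v\varphi_{0,v}$, where
\begin{equation}\label{orb}
\varphi_{0,v}(r)=|r|_v\,\chi_v(r)\int_{T(F_v)\backslash H(F_v)}
\varphi_v(r\,h^{-1}\cdot x_0)\,\chi_v(\nu(h))\,dh
\qquad(r\in F_v^\times).
\end{equation}
The measures are fixed in Sections \ref{fourier} and \ref{prelim}.
\end{thm}

Snitz finds \eqref{orb} by comparing Whittaker functions on the Borel subgroup
$P$. He then verifies, one place at a time, that they agree on the big Bruhat
cell. At the finite places this takes a calculation with Gauss integrals and
Weil indices, and theorems of Rallis and Waldspurger. At the infinite places it
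takes theorems of Howe, Zhu, and Adams and Barbasch.

Our observation is that this whole step can be omitted. Once $\varphi_0$ is
known to be a Schwartz function, both sides of the identity are continuous and
left invariant under $\SL(F)$. They agree over $P(\A)$, and $\SL(F)P(\A)$ is
dense in $\SL(\A)$. We also shorten the proof that $\varphi_0$ is a Schwartz
function: the formulas that show it give the fundamental lemma at the same
time, without any count of double cosets.

Gan \cite{Ga} returned to Snitz's theorem and proved a cubic analogue. As we
recall it (we were unable to consult the text), his treatment of the quadratic
case rests on the local theta correspondence and on multiplicity one for
$\SLT$. Erez \cite{Er} studies the problem in higher rank, using formulas
similar to the Rallis inner product formula. The present proof needs no local
theta correspondence for $\GO(3)$, no multiplicity one theorem, no uniqueness of
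Whittaker models and no Eisenstein series. Section~\ref{notation} lists the
standard facts that it does use.

\subsection{Acknowledgments}

The two theorems, the unfolding in Section~\ref{fourier} and the parity argument
in Proposition~\ref{local} are due to Snitz \cite{Sn}. We reprove everything we
need from his paper. Proposition~\ref{local} is a Lie algebra form of the
transfer of Labesse and Langlands \cite[Lemma 2.1]{LL}, and Case~2 of its proof
is Harish-Chandra's descent. The density of $G(F)P(\A)$ is a known device, which
we remember from Howe's work on forms of low rank \cite{Ho}. What we add is its
application to this problem, and the short local calculation.

\section{Notation}\label{notation}

\subsection{Fields and characters}\label{fields}

At a finite place, $\OO_v$ is the ring of integers and $\wp$ is its maximal
ideal. We write $\Char_Y$ for the characteristic function of a set $Y$.

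We use two facts about $F$. The first is weak approximation: $F$ is dense in
any finite product of distinct completions. The second comes from class field
theory. If $d\in F^\times$ is not a square, then $(\,\cdot\,,d)_\A$ is the only
nontrivial character of $\A^\times/F^\times$ that is trivial on the norms of the
ideles of $F(\sqrt d)$, and it determines $d$ up to squares.

\subsection{Quaternions}

The following facts can be found in \cite{Vi}.
\begin{itemize}
\item[(Q1)] The quotient $H(F)Z(\A)\backslash H(\A)$ is compact.
\item[(Q2)] Over $F$ or $F_v$, two vectors of $V$ with the same nonzero norm are
conjugate under $H$. The stabilizer of such a vector $x$ is the unit group of the
quadratic algebra that it generates. We have $x^2=-\nu(x)$, and $\nu$ restricts
to the norm of this algebra.
\item[(Q3)] At a finite place, $\nu(B_v^\times)=F_v^\times$.
\item[(Q4)] The field $F(\sqrt{-\kappa})$ embeds in $B$ if and only if no place
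of $S$ splits in it. In other words, $V$ represents $\kappa$ if and only if
\eqref{cond} holds.
\end{itemize}

\subsection{$\SLT(\A)$ and its Weil representations}

Let $P$ be the upper triangular subgroup of $\SL$, and let $\widetilde P(\A)$ be
the inverse image of $P(\A)$ in the double cover $\SLT(\A)$. We regard $\SL(F)$
as a subgroup of $\SLT(\A)$. Let $\widetilde K$ be the inverse image of the usual
maximal compact subgroup, and put
\[
m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad
n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
\bar n(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix}.
\]
We need three standard properties of the Weil representation
\cite{We,Ge,Ku}.
\begin{itemize}
\item[(W1)] If $p\in\widetilde P(\A)$ lies over $n(b)m(a)$, there is a scalar
$\xi(p)\neq0$ such that
\begin{align*}
\omega(p)\varphi(x)&=\xi(p)\,\chi(a)\,|a|^{3/2}\,\psi(b\nu(x))\,\varphi(ax),\\
\omega_0(p)\phi(r)&=\xi(p)\,|a|^{1/2}\,\psi(b\kappa r^2)\,\phi(ar).
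\end{align*}
The factor $\chi(a)$ is the quotient of the discriminant characters $(a,-2)_\A$
of $V$ and $(a,2\kappa)_\A$ of $U$.
\item[(W2)] The theta series in the definitions of $I_V$ and $I_U$ converge
absolutely and locally uniformly. They are continuous, and left invariant under
$\SL(F)$.
\item[(W3)] The restricted functions are $\widetilde K$-finite, form a module for
the Hecke algebra, and are dense in each archimedean Schwartz space. For the line
$U$, every $\widetilde K$-finite function is restricted, and at each place the
even and the odd restricted functions form irreducible admissible modules. Hence
the restricted functions in $\Sc(U(\A))_\mu$ form an irreducible module.
\end{itemize}

\section{Fourier expansions}\label{fourier}

Fix any Haar measure on $Z(\A)\backslash H(\A)$. Give the compact groups
$T(F)Z(\A)\backslash T(\A)$ and $\GO(U)(\A)$ volume $1$, and give discrete groups
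the counting measure. The other quotients carry the quotient measures.

\subsection{The forms in $\Theta_V(\chi)$}

\begin{lem}\label{unfold}
If \eqref{cond} fails, then $I_V(\chi,\varphi)=0$. If it holds, then
\[
I_V(\chi,\varphi)(g)=\frac12\sum_{t\in F^\times}\int_{T(\A)\backslash H(\A)}
\omega(g)\varphi(t\,h^{-1}\cdot x_0)\,\chi(\nu(h))\,dh .
\]
\end{lem}

\begin{proof}
By (Q1) and (W2) we may integrate one $H(F)$-orbit at a time. The orbit of a
vector $x$ with stabilizer $H_x$ contributes
\[
\int_{H_x(F)Z(\A)\backslash H(\A)}
\omega(g)\varphi(h^{-1}\cdot x)\,\chi(\nu(h))\,dh .
\]
Integrating first over $H_x(F)Z(\A)\backslash H_x(\A)$, we get zero unless
$\chi\circ\nu$ is trivial on $H_x(\A)$.

By weak approximation at the infinite places, $\chi_v\neq1$ for some finite $v$.
So $\chi\circ\nu\neq1$ by (Q3), and $x=0$ contributes nothing. For $x\neq0$, (Q2)
and Section~\ref{fields} show that $\chi\circ\nu$ is trivial on $H_x(\A)$ exactly
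when $\nu(x)\in\kappa(F^\times)^2$. By (Q4) there is no such $x$ if \eqref{cond}
fails. If it holds, the orbits of such vectors are represented by the $tx_0$ with
$t\in F^\times/\{\pm1\}$, and each $tx_0$ has stabilizer $T$.
\end{proof}

\subsection{The forms in $\Theta_U(\mu)$}

Integration against $\mu$ over $\GO(U)(\A)$ is the projection onto
$\Sc(U(\A))_\mu$. It is therefore enough to consider $\phi\in\Sc(U(\A))_\mu$.
Then $\omega_0(g)\phi$ is odd at each place of the nonempty set $S$, so it
vanishes at $0$, and
\begin{equation}\label{unary}
I_U(\mu,\phi)(g)=\frac12\sum_{t\in F^\times}\omega_0(g)\phi(t).
\end{equation}

\begin{lem}\label{inj}
The map $\phi\mapsto I_U(\mu,\phi)$ is injective on $\Sc(U(\A))_\mu$. The
representation $\Theta_U(\mu)$ is irreducible and cuspidal.
\end{lem}

\begin{proof}
Replacing $g$ by $n(b)g$ multiplies the term $t$ of \eqref{unary} by
$\psi(b\kappa t^2)$. Hence the constant term is zero. Since $|S|$ is even, the
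terms $t=\pm1$ are equal, and the coefficient of $\psi(b\kappa)$ is
$\omega_0(g)\phi(1)$. Taking $g$ over $m(a)$ we recover $\phi(a)$ for every idele
$a$, and the ideles are dense in $\A$. This proves injectivity. Irreducibility
now follows from (W3).
\end{proof}

\section{The local orbital integral}

From now on we assume \eqref{cond}. In this section $v$ is a fixed place, and we
omit it from $\chi_v$, $\varphi_v$ and $\varphi_{0,v}$.

\subsection{Structural preliminaries}\label{prelim}

By (Q2), the map $h\mapsto h^{-1}\cdot x_0$ identifies $T(F_v)\backslash H(F_v)$
with the quadric
\[
X=\{x\in V(F_v):\nu(x)=\kappa\}.
\]
The norms of elements of $T(F_v)$ have the form $s^2+\kappa t^2$, so $\chi$ is
trivial on them. Thus $\sigma(h^{-1}\cdot x_0)=\chi(\nu(h))$ defines a locally
constant function $\sigma\colon X\to\{\pm1\}$, and \eqref{orb} reads
\begin{equation}\label{quadric}
\varphi_0(r)=|r|\,\chi(r)\int_X\varphi(rx)\,\sigma(x)\,dx .
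\end{equation}

Fix an order $R$ of $B$. Call $v$ \emph{good} if it is finite, $2\kappa$ is a
unit, $R_v\simeq\M(\OO_v)$ and $x_0\in R_v$. Almost all places are good. At a good
place, identify $R_v$ with $\M(\OO_v)$ and put $L=V(F_v)\cap R_v$. Then $2$ and
$\kappa$ are units, so any $x\in X\cap L$ is nonscalar modulo $\wp$. Hence
$\OO_v^2$ has a basis of the form $e,xe$, and in this basis $x$ has the matrix
\[
x_1=\begin{pmatrix}0&-\kappa\\1&0\end{pmatrix}.
\]
So $X\cap L$ is the $\GL(\OO_v)$-orbit of $x_0$. As $\chi$ is unramified,
$\sigma=1$ on this orbit. We factor the measure on $T(\A)\backslash H(\A)$ into
local invariant measures in such a way that $X\cap L$ has volume $1$ at every
good place.

\subsection{Formulas for $\varphi_0$}

\begin{prop}\label{local}
Let $\varphi\in\Sc(V(F_v))$.
\begin{enumerate}
\item The function $\varphi_0$ extends to a Schwartz function on $F_v$.
\item \textup{(Fundamental lemma.)} If $v$ is good and $\varphi=\Char_L$, then
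$\varphi_0=\Char_{\OO_v}$.
\item $\varphi_0(-r)=\Inv(B_v)\,\varphi_0(r)$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove the first two statements together. In the second, $\varphi_0(1)=1$ by
the choice of measure, so it suffices to show that $\varphi_0$ is a multiple of
$\Char_{\OO_v}$. The letter $C$ stands for nonzero constants independent of
$\varphi$ and $r$. In each case the description of $dx$ also shows that
\eqref{quadric} converges absolutely.

\medskip\noindent
\emph{Case 1: $B_v$ is a division algebra.}
Here $\chi\neq1$, and $X$ is compact and does not contain $0$. So the integral in
\eqref{quadric} is a Schwartz function of $r\in F_v$. If $v$ is real, the factor
in front of it is $r$. If $v$ is finite, the integral equals
$\varphi(0)\int_X\sigma$ for small $r$. This is zero, since by (Q3) some element
of $H(F_v)$ carries $\sigma$ to $-\sigma$.

\medskip\noindent
\emph{Case 2: $B_v=\M(F_v)$ and $\chi=1$.}
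Write $-\kappa=\lambda^2$. Since $\sigma=1$, we may take
$\mathrm{diag}(\lambda,-\lambda)$ as the base point of $X$. Its stabilizer is the
diagonal torus. By the Iwasawa decomposition we may integrate over $h=n(y)k$ with
the measure $C\,dy\,dk$, where $k$ runs over the usual maximal compact subgroup
$K$ of $\GL(F_v)$. Replacing $2\lambda ry$ by $y$ absorbs the factor $|r|$:
\[
\varphi_0(r)=C\int_K\int_{F_v}
\varphi\left(k^{-1}\begin{pmatrix}\lambda r&y\\0&-\lambda r\end{pmatrix}k\right)
dy\,dk .
\]
This is a Schwartz function of $r$. For $v$ good and $\varphi=\Char_L$ it is a
multiple of $\Char_{\OO_v}$.

\medskip
In the two remaining cases $B_v=\M(F_v)$ and $\chi\neq1$. We use the coordinates
\[
x=(a,b,c)=\begin{pmatrix}a&-b\\c&-a\end{pmatrix},\qquad \nu(x)=bc-a^2 .
\]
On $X$ we have $bc=a^2+\kappa\neq0$, so $X$ is parametrized by
$(a,c)\in F_v\times F_v^\times$. The measure $|da\,db\,dc/d\nu|=da\,dc/|c|$ is
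invariant, because $H$ acts through $\SO(V)$. If the first column of $h$ is
$(s,t)$, then the $c$-coordinate of $h^{-1}x_1h$ is $(s^2+\kappa t^2)/\det h$.
Therefore $\sigma(x)=\sigma(x_1)\chi(c)$. Replacing $(ra,rc)$ by $(a,c)$ in
\eqref{quadric} absorbs the factor $|r|\chi(r)$:
\begin{equation}\label{coord}
\varphi_0(r)=C\int_{F_v}\int_{F_v^\times}
\varphi\Bigl(a,\frac{a^2+\kappa r^2}{c},c\Bigr)\chi(c)\,d^\times c\,da .
\end{equation}

\medskip\noindent
\emph{Case 3: $v$ is finite.}
By linearity we may assume that $\varphi=f(a)f_1(b)f_2(c)$, where each factor is
the characteristic function of a ball. Give $\OO_v^\times$ volume $1$. Then
\begin{equation}\label{J}
\varphi_0(r)=C\int_{F_v}f(a)\,J(a^2+\kappa r^2)\,da,\qquad
J(z)=\int_{F_v^\times}f_1(z/c)f_2(c)\chi(c)\,d^\times c .
\end{equation}
Only arguments $z\in\ker\chi$ occur, and we consider $J$ on this set alone. It is
locally constant and vanishes for large $z$. The substitution $c\mapsto z/c$
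shows that it is symmetric in $f_1$ and $f_2$.

We claim that $J$ is constant near $0$. If $f_2(0)=0$, then $c$ stays in a
compact subset of $F_v^\times$, on which $f_1(z/c)=f_1(0)$ for small $z$. The
case $f_1(0)=0$ follows by symmetry. Otherwise $f_1=\Char_{\wp^m}$ and
$f_2=\Char_{\wp^n}$. Then $J=0$ if $\chi$ is ramified, and
\[
J(z)=\sum_{n\le i\le \ord z-m}(-1)^i
\]
if $\chi$ is unramified. In the latter case $\ord z$ is even, so the sum is
constant for small $z$. This proves the claim.

Define $J(0)$ to be this constant. Then $f(a)J(a^2+\kappa r^2)$ is a locally
constant function of $(a,r)\in F_v^2$ with compact support, and its integral over
$a$ is a Schwartz function of $r$. For $v$ good and $\varphi=\Char_L$ we have
$m=n=0$, so $J(z)=\Char_{\OO_v}(z)$ and the integrand is
$\Char_{\OO_v}(a)\Char_{\OO_v}(r)$.

\medskip\noindent
\emph{Case 4: $v$ is real.}
Here $\kappa>0$ and $\chi=\sgn$. In the coordinates $t=(b+c)/2$ and
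$y=(a,(b-c)/2)\in\R^2$, the quadric consists of the two sheets
$t=\pm\sqrt{\kappa+|y|^2}$. Since $t$ has the sign of $c$, we have
$\sigma(x)\,dx=C\,dy/t$.

Let $\mathcal E$ be the space of Schwartz functions of $(t,y)$ that are even in
$t$. A Schwartz function that is odd in $t$ is $t$ times an element of
$\mathcal E$. So $D=t^{-1}\partial_t$ preserves $\mathcal E$, and
$\Phi(t,y)=(\varphi(t,y)-\varphi(-t,y))/t$ lies in $\mathcal E$. For
$\Psi\in\mathcal E$ put
\[
A\Psi(r)=\int_{\R^2}\Psi\bigl(\sqrt{\kappa r^2+|y|^2},\,y\bigr)\,dy
\qquad(r\in\R).
\]
Adding the two sheets and replacing $ry$ by $y$ gives $\varphi_0=C\,A\Phi$. Every
$A\Psi$ is continuous and rapidly decreasing, and differentiation under the
integral gives $(A\Psi)'(r)=\kappa r\,A(D\Psi)(r)$. By induction, every $A\Psi$ is
a Schwartz function.

\medskip\noindent
\emph{Parity.}
Choose $j\in V(F_v)$ orthogonal to $x_0$ with $\nu(j)\neq0$. Then $jx_0=-x_0j$,
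$x_0^2=-\kappa$ and $j^2=-\nu(j)$, so $\Inv(B_v)=\chi(-\nu(j))$. From
$(jh)^{-1}\cdot x_0=-h^{-1}\cdot x_0$ we get
$\sigma(-x)=\chi(\nu(j))\sigma(x)$. The map $x\mapsto-x$ is an involution
commuting with $H(F_v)$, so it preserves $dx$. Now \eqref{quadric} gives
$\varphi_0(-r)=\chi(-\nu(j))\varphi_0(r)$.
\end{proof}

\section{Global matching}

\subsection{A density property}

\begin{lem}\label{dense}
The set $\SL(F)\widetilde P(\A)$ is dense in $\SLT(\A)$.
\end{lem}

\begin{proof}
The covering map is open, so it is enough to show that $\SL(F)P(\A)$ meets every
nonempty open set $\Omega=\prod_v\Omega_v\subset\SL(\A)$ with
$\Omega_v=\SL(\OO_v)$ for almost all $v$. Consider the open sets
\[
Y_v=\{y\in F_v:\bar n(y)\in\Omega_vP(F_v)\}.
\]
Each $Y_v$ is nonempty, because $\Omega_v$ contains a matrix with nonzero upper
left entry, and such a matrix lies in some $\bar n(y)P(F_v)$. For almost all $v$
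the Iwasawa decomposition gives $Y_v=F_v$. By weak approximation some $y\in F$
lies in every $Y_v$. So there is $u\in\Omega$ such that $u^{-1}\bar n(y)$ is upper
triangular at every place. This element of $\SL(\A)$ lies in $P(\A)$, and hence
$u\in\SL(F)P(\A)$.
\end{proof}

\subsection{Matching of forms and of spaces}

\begin{proof}[Proof of Theorem \ref{matching}]
Uniqueness is Lemma~\ref{inj}. For existence we may assume that $\varphi$ is
factorizable. By Proposition~\ref{local}, $\varphi_0=\otimes_v\varphi_{0,v}$ lies
in $\Sc(U(\A))_\mu$. For an idele $r$, the product of the formulas \eqref{orb} is
\begin{equation}\label{global}
\varphi_0(r)=|r|\,\chi(r)\int_{T(\A)\backslash H(\A)}
\varphi(r\,h^{-1}\cdot x_0)\,\chi(\nu(h))\,dh .
\end{equation}
Let $p\in\widetilde P(\A)$ lie over $n(b)m(a)$. Insert (W1) in Lemma~\ref{unfold}
and apply \eqref{global} with $r=at$. Since $|t|\chi(t)=1$ for $t\in F^\times$, we
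obtain
\[
I_V(\chi,\varphi)(p)
=\frac12\sum_{t\in F^\times}\xi(p)\,|a|^{1/2}\,\psi(b\kappa t^2)\,\varphi_0(at)
=I_U(\mu,\varphi_0)(p),
\]
where the last step is (W1) and \eqref{unary}. Both lifts are integrals of theta
series over compact spaces, so by (W2) they are continuous and left invariant
under $\SL(F)$. By Lemma~\ref{dense} they are equal.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The vanishing statement is in Lemma~\ref{unfold}, so assume \eqref{cond}. If
$\varphi$ is restricted, then $I_U(\mu,\varphi_0)=I_V(\chi,\varphi)$ is
$\widetilde K$-finite. The map in Lemma~\ref{inj} is injective and equivariant, so
$\varphi_0$ is $\widetilde K$-finite, and hence restricted by (W3). Thus
$\Theta_V(\chi)$ is a submodule of $\Theta_U(\mu)$, which is irreducible and
cuspidal.

It remains to see that this submodule is not zero. At each place,
$\varphi_v\mapsto\varphi_{0,v}(1)=\int_X\varphi_v\,\sigma$ is a nonzero
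distribution, tempered if $v$ is infinite. By the density in (W3), it is nonzero
on some restricted $\varphi_v$, and at good places we may take $\Char_L$. For the
product $\varphi$ of these functions we have $\varphi_0(1)\neq0$. Hence
$I_V(\chi,\varphi)\neq0$ by Theorem~\ref{matching} and Lemma~\ref{inj}.
\end{proof}

\subsection{Complements}

\begin{rem}\label{smooth}
For totally real $F$, the two spaces of lifts also coincide when all Schwartz
functions are allowed. By Theorem~\ref{matching}, it is enough to show that each
local map $\varphi\mapsto\varphi_0$ reaches every Schwartz function $\phi$ of
parity $\Inv(B_v)$. At a finite place this follows from the Main Theorem and
Lemma~\ref{inj}, since the global map is the tensor product of the local ones.

At a real place, Whitney's theorem \cite{Wh} says that a smooth even function is
a smooth function of $r^2$. After a cutoff, this gives $\beta\in\Sc(\R)$ with
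$\phi(r)=r\beta(\kappa r^2)$ if $v\in S$, and $\phi(r)=\beta(\kappa r^2)$
otherwise. In the first case take $\varphi=\beta\circ\nu$ in \eqref{quadric},
where $\sigma=1$. In the second take $\varphi=u(a,c)\beta(bc-a^2)$ in
\eqref{coord}, where $u\geq0$ is a nonzero smooth function with compact support
in $c>0$. Formula \eqref{coord} holds for $\chi_v=1$ too, as $c=0$ is a null set
of $X$. In both cases $\varphi_0=C\phi$ with $C\neq0$.
\end{rem}

\begin{rem}
Snitz's local matching is now a consequence. The uniqueness in
Theorem~\ref{matching} gives $(\omega(g)\varphi)_0=\omega_0(g)\varphi_0$ for all
$g$. Take $g\in\SLT(F_v)$, choose the other factors of $\varphi$ to have nonzero
images, and cancel them. This gives the same identity at $v$, including on the big
cell. For the Weyl element it says that transfer commutes with the Fourier
transform up to a constant. General results of this kind are in \cite{W3,CL}.
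\end{rem}

\begin{rem}
His result for $\GO(V)=\SO(V)\times\{\pm1\}$ also follows. Let
$\delta\in\prod_v\{\pm1\}$. By \eqref{global}, replacing $\varphi(x)$ by
$\varphi(\delta x)$ multiplies $\varphi_0$ by $\chi(\delta)\mu(\delta)$. So
exactly one extension of $\chi\circ\nu$ to $\GO(V)(\A)$ has a nonzero lift. Its
component at $v$ takes the value $\chi_v(-1)\Inv(B_v)$ at $-1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CL}
C.~Chen and Z.~Luo, \emph{Fourier transform and endoscopic transfer on real Lie
algebras}, arXiv:2508.04060.

\bibitem{Er}
R.~Erez, \emph{Matchings of theta lifts associated to non-trivial automorphic
characters of odd orthogonal groups}, arXiv:2401.13469.

\bibitem{Ga}
W.~T. Gan, \emph{A Siegel--Weil formula for automorphic characters: cubic
variation of a theorem of Snitz}, J. Reine Angew. Math. \textbf{625} (2008),
155--185.

\bibitem{Ge}
S.~Gelbart, \emph{Weil's representation and the spectrum of the metaplectic
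group}, Lecture Notes in Math. 530, Springer, 1976.

\bibitem{Ho}
R.~Howe, \emph{Automorphic forms of low rank}, in: Noncommutative harmonic
analysis and Lie groups, Lecture Notes in Math. 880, Springer, 1981, 211--248.

\bibitem{Kn}
M.~Kneser, \emph{Darstellungsma{\ss}e indefiniter quadratischer Formen},
Math. Z. \textbf{77} (1961), 188--194.

\bibitem{Ku}
S.~Kudla, \emph{Notes on the local theta correspondence}, lecture notes, 1996.

\bibitem{LL}
J.-P. Labesse and R.~P. Langlands, \emph{$L$-indistinguishability for
$\mathrm{SL}(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem{SP}
R.~Schulze-Pillot, \emph{Thetareihen positiv definiter quadratischer Formen},
Invent. Math. \textbf{75} (1984), 283--299.

\bibitem{Sn}
K.~Snitz, \emph{Theta correspondence of automorphic characters},
arXiv:math/0509486.

\bibitem{Vi}
M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions},
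Lecture Notes in Math. 800, Springer, 1980.

\bibitem{W1}
J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl.
\textbf{59} (1980), 1--132.

\bibitem{W2}
J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math.
\textbf{3} (1991), 219--307.

\bibitem{W3}
J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert},
Compositio Math. \textbf{105} (1997), 153--236.

\bibitem{We}
A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math.
\textbf{111} (1964), 143--211.

\bibitem{Wh}
H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10}
(1943), 159--160.

\end{thebibliography}
\end{document}
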